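# Recovering a depth-independent parabolic coefficient across the zeros of the data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imanuvilov, Kian and Yamamoto proved local Hölder stability for a coefficient $p(x,t)$ in $\partial_tv=\Delta_{x,y}v+pv$, assuming that the solution has no zeros on the measured face $y=0$. We remove this assumption when that face carries a homogeneous Neumann or constant Robin condition. For bounded coefficients, in every dimension, we prove global uniqueness and local Hölder stability on an open dense set. Zeros of any order are allowed. The corresponding statement for the inverse source problem is false. Under the original non-vanishing assumption, we prove Hölder stability on every compact set.

## 1. Introduction

Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded smooth domain, $\Gamma\subset\partial D$ a nonempty relatively open set, and $I$ a bounded open interval. Put
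$$B=D\times I,\qquad Q=D\times(0,\ell)\times I,\qquad P_0=\partial_t-\Delta_x,\qquad P=P_0-\partial_y^2 .$$
Coefficients and solutions are real. The spatial gradient is $\nabla$, and $H^{2,1}$ is the usual parabolic Sobolev space. The lateral data are measured by
$$\mathcal D(u)=\big\|\,|\partial_yu|+|\nabla_{x,y,t}\partial_yu|\,\big\|_{L^2(\Gamma\times(0,\ell)\times I)} .$$

Fix Cauchy data $g,g_1$ on $B$ and a number $M$. A pair $(p,v)$ is *admissible* if $v,\partial_yv\in H^{2,1}(Q)$ and
$$Pv=p(x,t)v\ \text{ in }Q,\qquad v|_{y=0}=g,\qquad \partial_yv|_{y=0}=g_1,$$
$$\|p\|_\infty+\|v\|_\infty+\|\partial_yv\|_\infty+\|\nabla\partial_yv\|_{L^2(Q)}\le M .$$
This is the class of [IKY], with the a priori bounds made explicit. No initial data and no other boundary data are prescribed.

### Previous results

Theorem 1.2 of [IKY] assumes $|g|\ge\alpha_0>0$ and bounds $\|p-q\|_{L^2(D_0\times I_0)}$ by a power of the lateral data. Either $D_0$ or $I_0$ may be prescribed, and the other then has to be small. It is deduced from Theorem 1.1 there, on the source problem. That paper leaves open uniqueness in all of $D$ on a time interval.

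With complete initial and boundary conditions, stability in all of $B$ was proved by Gaitan–Kian [GK], Kian–Yamamoto [KY] and Cen–Jin–Kian–Zhou [CJKZ]. These results also use a solution that does not vanish on the measured section.

Non-vanishing is the standard hypothesis of the Bukhgeim–Klibanov method [BK]. For the companion problem, in which the coefficient is independent of $t$ instead of $y$, Imanuvilov and Yamamoto prove uniqueness in a subdomain where the initial value is positive [IY1]. In [IY2] they describe vanishing data as an open problem. They prove uniqueness there in one space dimension, for $C^1$ coefficients and finitely many simple zeros. I know of no earlier result for the present problem that continues through zeros of $g$.

### New results

For $z=(x,t)$ write $|z|=|x|+|t|^{1/2}$. Balls, Lipschitz conditions and Hausdorff dimension in space-time refer to this parabolic distance. Define
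$$\operatorname{ord}(z)=\sup\{k\in\mathbb N_0:\ g(z')=O(|z'-z|^k)\text{ as }z'\to z\}.$$
A *wall* is a Lipschitz graph $x_1=\gamma(x_2,\dots,x_d,t)$ over an open set, in some orthonormal spatial coordinates, on which $\operatorname{ord}$ is a constant $m$ with $1\le m<\infty$.

**Theorem 1.** *Let $g_1=\kappa g$ with $\kappa\in\mathbb R$ constant. For admissible pairs $(p,v),(q,w)$, consider either of the following settings.*

* **(a)** *$\varepsilon=\mathcal D(v-w)$. The function $g$ is continuous on $(D\cup\Gamma)\times I$, and $g(\cdot,t)\not\equiv0$ on $\Gamma$ for almost every $t$.*
* **(b)** *$\varepsilon=\|p-q\|_{L^2(D_*\times I)}$ for a fixed nonempty open $D_*\Subset D$, and $g(\cdot,t)\not\equiv0$ in $D$ for almost every $t$.*

*Then the following hold, uniformly over all admissible pairs.*

1. *If $\varepsilon=0$, then $p=q$ a.e. in $B$. Moreover, $\|p-q\|_{L^2(B)}\to0$ as $\varepsilon\to0$.*
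2. *There is an open dense set $G\subset B$ such that, for each compact $\mathcal K\subset G$, there are $C>0$ and $\theta\in(0,1)$ with*
$$\|p-q\|_{L^2(\mathcal K)}\le C\varepsilon^\theta .$$
3. *If the condition on $g(\cdot,t)$ holds for every $t$, and every zero of $g$ in $B$ lies on a wall, then one can take $G=B$. Every zero with $\nabla g\ne0$ lies on a wall.*

Parts 1 and 2 assume nothing about the geometry or the order of the zeros. Setting (b) uses no lateral data, and its hypothesis on $g$ is also necessary for uniqueness (Remark 4.3).

The second theorem treats the source problem. Its proof is a localization of the standard method.

**Theorem 2.** *Let $u,\partial_yu\in H^{2,1}(Q)$ satisfy*
$$(P-p(x,t))u=R(x,y,t)f(x,t),\qquad u=\partial_yu=0\ \text{ on }y=0. \tag{1.1}$$
*Assume $|p|,|R|,|\partial_yR|\le M$, $|R(x,0,t)|\ge1/M$, and $\|f\|_{L^2}+\|\nabla\partial_yu\|_{L^2}\le M$. For every compact $\mathcal K\subset(D\cup\Gamma)\times I$ there are $C>0$ and $\theta\in(0,1)$ with*
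$$\|f\|_{L^2(\mathcal K)}\le C\mathcal D(u)^\theta .$$

Thus $D_0$ and $I_0$ in [IKY] can be prescribed simultaneously, and uniqueness holds in all of $B$. The bound on $f$ and $\nabla\partial_yu$ follows from assumption (1.6) of [IKY], by the estimates in their §3.1 with a fixed parameter. Taking
$$u=v-w,\qquad f=p-q,\qquad R=w \tag{1.2}$$
gives the same improvement for the coefficient problem when $|g|\ge\alpha_0$ and $g_1$ is arbitrary.

**Theorem 1 has no analogue for general sources.** Let $0\in D$ and $\Gamma\subset\{x_1<0\}$. Then
$$u=y^2(x_1)_+^4,\qquad R=x_1^2+6y^2,\qquad f=-2(x_1)_+^2,\qquad p=0$$
satisfy (1.1) and $\mathcal D(u)=0$. Here $\partial_yR=0$ on $y=0$, and $R$ has only a double zero.

The proof must therefore use that $R=w$ itself solves the equation. This forces its leading term at a wall to be a multiple of $\operatorname{Re}(\nu\cdot x+iy)^m$. The traces of the $y$-derivatives of $u$ then satisfy a Fuchsian system. The key fact, Lemma 5.1, is that its indicial roots have real part at most $-1$ for every $m$.

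We use blow-up and a Liouville theorem in the manner of Simon [S], and study zeros through their leading polynomials as in Han–Lin [HL]. The constants come from compactness and are not explicit. We do not treat zeros of $g$ when $g_1$ is unrelated to $g$.

## 2. Carleman estimates

Unmarked norms are $L^2$ norms. Fix a unit vector $e\in\mathbb R^d$ and $b\ge1$. Let $\lambda=C_*b$, where $C_*$ is a large absolute constant. For $\Lambda\ge1$ put
$$\varphi(x,t)=e\cdot x+\lambda(e\cdot x)^2-2b|x|^2-\Lambda t^2,\qquad \phi=\varphi-y^2,$$
and let $N_\rho=\{|x|<\rho,\ |t|<\rho^2\}$. We always take $\tau\ge\max(\tau_0,\Lambda)$. In Lemma 2.1 and Proposition 6.1, the numbers $\rho,\tau_0,C$ are independent of $\Lambda$.

**Lemma 2.1.** *Let $|p|\le M$, let $\rho$ be small and $\tau_0$ large. Let $U\in H^{2,1}$ vanish outside a compact subset of $N_\rho\times\{|y|<\rho\}$, or of $N_\rho$ if $U=U(x,t)$.*

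*(i) In the whole space, $h=e^{\tau\phi}U$ satisfies*
$$\tau^{3/2}\|h\|+\tau^{1/2}\|\nabla h\|+\tau^{-1/2}\|\nabla^2h\|\le C\|e^{\tau\phi}(P-p)U\|.$$
*The same holds for $U(x,t)$ with $P_0$ and $\varphi$.*

*(ii) If the origin lies in $(D\cup\Gamma)\times I$, $U$ is defined on $Q$, and $U|_{y=0}=0$, then*
$$\|e^{\tau\varphi}\partial_yU|_{y=0}\|\le C\tau^{-1/4}\|e^{\tau\phi}(P-p)U\|+Ce^{C\tau}\big\||U|+|\nabla_{x,y,t}U|\big\|_{L^2(\Gamma\times(0,\ell)\times I)}.$$

*(iii) Let $a>0$, and let $\nu$ be a unit vector with $e\cdot\nu\ne0$. Let $r(x,t)$ be smooth and nonzero on an open set, with*
$$\partial_x^\alpha\partial_t^j(r-\nu\cdot x)=o(|r|^{1-|\alpha|-2j})\quad\text{as }z\to0,\qquad |\alpha|+j\ge1. \tag{2.1}$$
*There is $K_0$ such that, if $U(x,t)$ is supported in that set and in $\{\tau|r|\ge K_0\}$, then*
$$\tau\big\||r|^{-a-1}e^{\tau\varphi}U\big\|\le C\big\||r|^{-a}e^{\tau\varphi}P_0U\big\|.$$

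**Proof.** In (i) and (ii) take $a=0$ and $\Phi=\tau\phi$ or $\tau\varphi$. In (iii) take $\Phi=\tau\varphi-a\log|r|$. Put $h=e^\Phi U$. The conjugated heat operator is $\mathcal S+\mathcal A$, where
$$\mathcal S=-\Delta-V,\qquad V=|\nabla\Phi|^2+\Phi_t,\qquad \mathcal A=\partial_t+2\nabla\Phi\cdot\nabla+\Delta\Phi .$$
Let $\Phi''$ be the spatial Hessian. Integration by parts gives
$$2\langle\mathcal Sh,\mathcal Ah\rangle=\int4\Phi''(\nabla h,\nabla h)+\big(4\Phi''(\nabla\Phi,\nabla\Phi)+E\big)h^2,$$
where $E=\Phi_{tt}+4\nabla\Phi\cdot\nabla\Phi_t-\Delta^2\Phi$.

Given $\eta\in(0,1)$, put $\beta=4b\tau+a\eta r^{-2}$. For small $\rho$ and large $K_0,\tau_0$, we have on the support of $h$
$$\Phi''\ge2\lambda\tau\,e\otimes e+ar^{-2}\nabla r\otimes\nabla r-\beta\,\mathrm{Id},\qquad \nabla\Phi=\tau\big(e+O(\rho+K_0^{-1})\big),$$
$$|V|\le3\tau^2,\qquad\beta\le\tau^2,\qquad|\Delta\beta|\le\tau^2\beta,\qquad |E|\le C\tau^2(1+aK_0^{-1}r^{-2}).$$
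With an absolute constant $C_0$,
$$\int\beta|\nabla h|^2=\langle\mathcal Sh,\beta h\rangle+\int(\beta V+\tfrac12\Delta\beta)h^2\le\tfrac18\|\mathcal Sh\|^2+C_0\tau^2\int\beta h^2. \tag{2.2}$$
Consequently, with another absolute constant $C_1$,
$$\|(\mathcal S+\mathcal A)h\|^2\ge\tfrac12\|\mathcal Sh\|^2+\int\big(4\lambda\tau^3+2a(e\cdot\nu)^2\tau^2r^{-2}-C_1\tau^2\beta-|E|\big)h^2 .$$
Choose $C_*$ large, then $\eta$ and $\rho$ small, then $K_0,\tau_0$ large. Using (2.2) again,
$$\|\mathcal Sh\|^2+\tau\|\nabla h\|^2+\tau^3\|h\|^2+a\tau^2\|h/r\|^2\le C\|(\mathcal S+\mathcal A)h\|^2. \tag{2.3}$$
This proves (iii). A bounded potential is absorbed, and $\|\nabla^2h\|=\|\Delta h\|\le\|\mathcal Sh\|+3\tau^2\|h\|$. This proves (i).

In (ii) these integrations produce no terms on $y=0$, since $h=\partial_y\Phi=0$ there. The lateral terms are bounded by $Ce^{C\tau}\int(U^2+|\nabla_{x,y,t}U|^2)$. They are justified by first mollifying in $t$. Up to such terms, (2.3) holds, and so does
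$$\int_{y=0}h_y^2=2\langle\mathcal Sh,h_y\rangle-\int V_yh^2 .$$
Since $|V_y|\le C\tau^2$, (ii) follows. ∎

## 3. Continuation where $R\ne0$

We work with (1.1). For Theorem 2 put $\varepsilon=\mathcal D(u)$. For Theorem 1 use (1.2). By the a priori bounds we may assume $\varepsilon\le1$.

Call a quantity *small* if it is at most $C\varepsilon^\theta$, with $C$ and $\theta>0$ independent of the admissible solutions. Let $\widehat G$ be the set of points of $(D\cup\Gamma)\times I$ having a neighbourhood on which $f$ is small in $L^2$. Put $G=\widehat G\cap B$, an open set. By a finite covering, $f$ is small on each compact subset of $\widehat G$. For $A\subset B$ write $A_t=\{x:(x,t)\in A\}$.

**Lemma 3.1.** *If $\mathcal K\subset G$ is compact, then $u,\nabla u,\nabla^2u$ are small in $L^2(\mathcal K\times\{0<y<\ell/2\})$.*

**Proof.** Extend $u$ by zero to $y<0$. The extension is in $H^{2,1}$. For $(x_*,t_*)\in\mathcal K$ let
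$$\psi=\tfrac34\ell-y-L\big(|x-x_*|^2+(t-t_*)^2\big).$$
Take $L$ so large that $\{\psi\ge0,\ y\ge0\}$ projects into $G$.

We use the classical Carleman estimate [Y, §3]: since $\nabla\psi\neq0$, the inequality of Lemma 2.1(i) holds for functions supported in a fixed compact set, with $\phi$ replaced by $e^{\lambda'\psi}$, for $\lambda'$ large and fixed and all large $\tau$.

Apply it to $u$ times a cutoff that equals $1$ on $\{\psi\ge\ell/8\}$ and $0$ on $\{\psi\le0\}$. The norms of $u$ and $\nabla u$ are bounded, by integration in $y$. Hence the norms in question over $\{\psi>\ell/5\}$ are at most $Ce^{C\tau}\varepsilon^\theta+Ce^{-c\tau}$ for large $\tau$. Optimize in $\tau$ and cover $\mathcal K$. ∎

Call $z_0=(x_0,t_0)$ *accessible in direction $e$* if there is an open ball $\mathcal O\subset\mathbb R^d$, with $x_0\in\partial\mathcal O$ and inner normal $e$ there, such that $\mathcal O\cap\overline D\subset G_{t_0}$. Every point of $\Gamma\times I$ is accessible by an exterior ball.

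**Localization at an accessible point.** Translate $z_0$ to the origin and shrink the ball, so that $\mathcal O=\{e\cdot x>b|x|^2\}$ with $b\ge1$. Fix a sufficiently small $\rho<\min(1/\lambda,\ell/2)$. Choose cutoffs $\chi\in C_c^\infty(N_\rho)$ and $\chi_1\in C_c^\infty(-\rho,\rho)$, equal to $1$ near the origin. Let $\mathcal T$ be the part of $\operatorname{supp}\nabla_{x,y,t}(\chi\chi_1)$ with $x\in\overline D$.

On $\mathcal T\cap\{t=0,\ \phi\ge0\}$ we have $x\ne0$ and $(e\cdot x)(1+\lambda e\cdot x)\ge2b|x|^2$. Thus $x\in\mathcal O$ there. By compactness we can fix $\Lambda$ large and $\sigma>0$ so that
$$\mathcal T\cap\{\phi\ge-2\sigma\}\ \text{ projects into a compact subset of }G. \tag{3.1}$$

Write $\mathrm{Err}$ for any quantity bounded by $Ce^{C\tau}\varepsilon^\theta+Ce^{-2\sigma\tau}$. To prove $z_0\in\widehat G$, it suffices to show that for all large $\tau$
$$\|e^{\tau\varphi}\chi f\|\le C\tau^{-1/4}\|e^{\tau\varphi}\chi f\|+\mathrm{Err}. \tag{3.2}$$
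Indeed, absorb the first term, restrict to a neighbourhood where $\chi=1$ and $\varphi>-\sigma$, and optimize in $\tau$.

**Lemma 3.2.** *Let $z_0$ be accessible, and let $|R(x,0,t)|\ge c>0$ near $z_0$. If $z_0\in\Gamma\times I$, assume also $\varepsilon=\mathcal D(u)$. Then $z_0\in\widehat G$.*

**Proof.** From (1.1),
$$(P-p)\partial_yu=f\,\partial_yR,\qquad \partial_y^2u|_{y=0}=-R(x,0,t)f.$$
Apply Lemma 2.1(ii) to $U=\chi\chi_1\partial_yu$. The source contributes $C\tau^{-1/4}\|e^{\tau\varphi}\chi f\|$, because $\phi\le\varphi$. The commutator contributes $\mathrm{Err}$, by (3.1), Lemma 3.1 and the a priori bound. The lateral term is absent or is $\mathrm{Err}$. This gives (3.2). ∎

**Corollary 3.3.** *If $x_*\in D\cap\overline{G_t}$ and $|R(\cdot,0,\cdot)|\ge c>0$ near $(x_*,t)$, then $x_*\in G_t$.*

**Proof.** Otherwise, take a point of $G_t$ very close to $x_*$, and a point $x_0\in D\setminus G_t$ nearest to it. Then $(x_0,t)$ is accessible, contradicting Lemma 3.2. ∎

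**Proof of Theorem 2.** Lemma 3.2 gives $\Gamma\times I\subset\widehat G$, so every $G_t$ is nonempty. It is open, and it is closed in $D$ by Corollary 3.3. Hence $\widehat G=(D\cup\Gamma)\times I$. ∎

## 4. The zeros of $g$

From now on we are in the setting of Theorem 1, and the admissible class is nonempty.

**Reduction to $\kappa=0$.** Let $\mathcal Iv=\int_0^ye^{-\kappa(y-s)}v(x,s,t)\,ds$. Then
$$\partial_y^2\mathcal Iv-\mathcal I\partial_y^2v=e^{-\kappa y}(g_1-\kappa g)=0.$$
So $v-\kappa\mathcal Iv$ solves the same equation as $v$, with Cauchy data $(g,0)$. This substitution increases $M$ and $\mathcal D(v-w)$ by at most constant factors. We therefore assume $\kappa=0$, and extend $v,w,u$ evenly in $y$.

Since $p$ and $q$ are independent of $y$, difference quotients show that all $\partial_y^jv$ and $\partial_y^jw$ solve the same equations as $v$ and $w$. By interior regularity they are locally bounded in $H^{2,1}$ and in $C^{1+\alpha,(1+\alpha)/2}$, $\alpha<1$, uniformly over admissible pairs. Thus
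$$U_k=\partial_y^{2k}u|_{y=0},\qquad W_k=\partial_y^{2k}w|_{y=0}$$
belong to $H^{2,1}_{\rm loc}(B)$ and satisfy
$$U_1=-gf,\qquad (P_0-p)U_k=U_{k+1}+W_kf. \tag{4.1}$$

We identify $B$ with $\{y=0\}$. Homogeneity refers to the dilations $\delta_s(x,y,t)=(sx,sy,s^2t)$. A polynomial $H$ is *caloric* if $PH=0$. A caloric polynomial that is even in $y$ is determined by its restriction to $y=0$.

**Lemma 4.1.** *Suppose $\operatorname{ord}(z)\ge m$. There is a caloric polynomial $H_z$, even in $y$, homogeneous of degree $m$ and determined by $g$, such that on the ball of small radius $s$ about $z$, for every $j\ge0$,*
$$|\partial_y^j(w-H_z(\cdot-z))|\le C_js^{m+1-j}, \tag{4.2}$$
$$|\partial_y^ju|+s|\nabla\partial_y^ju|\le C_js^{m+15/8-j}. \tag{4.3}$$
*The constants are uniform over admissible pairs and locally uniform in $z$.*

**Proof.** Put $z=0$. We use a standard expansion, as in [AV1]. If $h$ is bounded and $|Ph(Z)|\le C|Z|^k$ near $0$, with $k\in\mathbb N_0$, then
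$$h=\pi+O(|Z|^{k+15/8}), \tag{4.4}$$
where $\pi$ is caloric of degree at most $k+1$, with uniform bounds.

To see this, write $h$ locally as a bounded caloric function plus the heat potential of $Ph$. From the heat kernel at $Z-Z'$ subtract its Taylor polynomial in $Z$ of parabolic degree $k+1$. The coefficients of degree $j$ are $O(|Z'|^{-d-1-j})$, so they are integrable against $Ph$. Splitting the remaining integral at $|Z'|=2|Z|$ bounds it by $C|Z|^{k+2}(1+|\log|Z||)$. This proves (4.4).

Suppose $|w|\le C|Z|^k$ with $k\le m$, which holds for $k=0$. By (4.4), $w=\pi_k+O(|Z|^{k+1})$, where $\pi_k$ is even, caloric and homogeneous of degree $k$. If $k<m$, then $\pi_k$ vanishes on $y=0$, so $\pi_k=0$. Induction gives (4.2) for $j=0$.

Apply the same induction to $Pu=pu+fw$. Each polynomial supplied by (4.4) is even and vanishes on $y=0$, so it is zero. Hence $|u|\le C|Z|^{m+15/8}$.

The derivative bounds follow by induction on $j$. Use the differentiated equations and the interior estimate $|\nabla h|\le C(s^{-1}\sup|h|+s\sup|Ph|)$, with suprema over the doubled ball. ∎

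By uniformity, the set $\{\operatorname{ord}\ge m\}$ is closed in $B$. On this set $H_z$ is continuous in $z$, being a locally uniform limit of $s^{-m}w(z+\delta_s\,\cdot)$. Also, $H_z\ne0$ exactly when $\operatorname{ord}(z)=m$.

We use space-like strong unique continuation [EF, AV2]: *a solution of $Pw=qw$, with $q$ bounded, that vanishes to infinite order at an interior point vanishes on the whole connected time slice through that point.*

**Lemma 4.2.** *If $g(\cdot,t)\not\equiv0$, then $\operatorname{ord}(x,t)<\infty$ for every $x\in D$. Under the hypotheses of Theorem 1, $\{g=0\}$ has measure zero.*

**Proof.** The first assertion follows from Lemma 4.1 and unique continuation. At a density point of $\{g=0\}$, taken with respect to parabolic balls, a finite order would give a nonzero $H_z$ vanishing on $y=0$. This is impossible. So almost every zero has infinite order, and such zeros occur only at a null set of times. ∎

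**Remark 4.3.** Suppose instead that $g(\cdot,t)\equiv0$ for a set of times of positive measure. The same proof gives $w(\cdot,\cdot,t)=0$ at almost all of those times. Then $q$ can be changed there, outside $D_*$, without changing $w$. So the hypothesis in (b) is necessary.

**Lemma 4.4.** *Let $\operatorname{ord}=m\in[1,\infty)$ on a set $S\ni z_0$. Suppose every neighbourhood of $z_0$ meets $S$ in a set of dimension at least $d+1$. Then, for some $c\ne0$ and some unit vector $\nu$,*
$$H_{z_0}=c\operatorname{Re}(\nu\cdot x+iy)^m,$$
$$\nu\cdot(x-x')=o(|z-z'|)\quad\text{as }z,z'\to z_0\text{ in }S. \tag{4.5}$$

**Proof.** Let $\mathcal V\subset\mathbb R^d\times\mathbb R$ consist of the translations that preserve $H=H_{z_0}$. Since $H$ is a homogeneous polynomial, $\mathcal V$ is a linear subspace invariant under $\delta_s$. Hence $\mathcal V=V\times\{0\}$ or $\mathcal V=V\times\mathbb R$, for a subspace $V\subset\mathbb R^d$.

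Let $z_j\ne z_j'$ tend to $z_0$ in $S$, and put $s_j=|z_j'-z_j|$. Suppose $\delta_{1/s_j}(z_j'-z_j)\to a$. By (4.2) at the two points, $s_j^{-m}w(z_j+\delta_{s_j}\cdot)$ converges both to $H$ and to $H(\cdot-a)$. So $a\in\mathcal V$.

It follows that the orthogonal projection onto $\mathcal V$ is bi-Lipschitz on $S$ near $z_0$. Hence $\mathcal V$ has parabolic dimension at least $d+1$, which forces $\mathcal V=V\times\mathbb R$ with $\dim V\ge d-1$.

Thus $H$ is a nonzero homogeneous harmonic polynomial in two variables $(\nu\cdot x,y)$, even in $y$. It therefore has the stated form, and $V=\nu^\perp$. This gives (4.5). ∎

**Local structure of a wall.** Let $z_0=0$ lie on a wall $\Sigma=\{x_1=\gamma(\zeta)\}$ of order $m$, where $\zeta=(x_2,\dots,x_d,t)$. Lemma 4.4 applies to $\Sigma$. We call $\pm\nu$ the normal. It is continuous along $\Sigma$, because $H_z$ is.

By (4.5), $\nu_1\ne0$, and the function $\xi=\nu_1(x_1-\gamma(\zeta))$ satisfies
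$$\xi(z)-\xi(z')=\nu\cdot(x-x')+o(|z-z'|)\qquad(z,z'\to0). \tag{4.6}$$
Put
$$J=\lfloor m/2\rfloor,\qquad n_k=m+2-2k,\qquad c_k=(-1)^k\frac{m!}{(m-2k)!}\quad(0\le k\le J).$$
Apply Lemma 4.1 at the point $(\gamma(\zeta),\zeta)$. As $z\to0$, uniformly over admissible pairs,
$$W_k=(c\,c_k+o(1))\,\xi^{m-2k}\qquad(0\le k\le J), \tag{4.7}$$
$$|U_k|+|\xi||\nabla U_k|\le C|\xi|^{n_k-1/8}\qquad(1\le k\le J+1). \tag{4.8}$$
Since $W_0=g$, the zeros of $g$ near $z_0$ are exactly the points of $\Sigma$. Hence the *regular set*
$$\mathcal R=\{z\in B:\ g(z)\ne0\ \text{ or }\ z\text{ lies on a wall}\}$$
is open.

We also need a smooth version of $\xi$. Off $\Sigma$, take a Whitney partition of unity $\{\vartheta_i\}$ subordinate to parabolic balls with centres $z^i=(x^i,t^i)$ and radii $|\xi(z^i)|/10$. Set
$$r=\nu\cdot x+\sum_i\vartheta_i\,\big(\xi(z^i)-\nu\cdot x^i\big).$$
Use (4.6), $\sum\vartheta_i=1$ and $|\partial_x^\alpha\partial_t^j\vartheta_i|\le C|\xi|^{-|\alpha|-2j}$. They give $r/\xi\to1$ as $z\to0$, and (2.1).

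## 5. A Liouville theorem

**Lemma 5.1.** *If $m\ge1$ and $\operatorname{Re}\mu>-1$, then*
$$\Pi_m(\mu):=\sum_{k=0}^{\lfloor m/2\rfloor}\binom{\mu+m-2k}{m-2k}\ne0 .$$

**Proof.** Put $b_j=\binom{\mu+1+j}{j}\neq0$ and $\Pi_0=1$. Pascal's rule gives $\Pi_j+\Pi_{j-1}=b_j$. So $\sigma_j=\Pi_j/b_j$ satisfies
$$\sigma_0=1,\qquad \sigma_j=1-\frac{j}{\mu+1+j}\,\sigma_{j-1}.$$
Let $I_j=\int_0^1s^{\mu+1}(2s-1)^j\,ds$. Integrating the derivative of $s^{\mu+2}(2s-1)^j$ gives
$$(\mu+2+j)I_j=1-jI_{j-1}.$$
By induction, $\sigma_j=(\mu+2+j)I_j$. Therefore
$$|1-\sigma_m|=m|I_{m-1}|<m\int_0^1|2s-1|^{m-1}ds=1.\qquad ∎$$

**Proposition 5.2.** *Let $m\ge2$. Suppose $Z_1,\dots,Z_J\in H^{2,1}_{\rm loc}(\{x_1>0\})$ and $Z_{J+1}=0$ satisfy*
$$P_0Z_k-Z_{k+1}+c_kx_1^{-2k}Z_1=0\qquad(1\le k\le J). \tag{5.1}$$
*Suppose also that, for some $\alpha\in\mathbb R^d$,*
$$\sum_k\int_{x_1>0}(1+|z|)^{-d-3}e^{2\alpha\cdot x}x_1^{-2n_k}Z_k^2\,dz<\infty .$$
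*Then every $Z_k$ vanishes.*

**Proof.** Write $\zeta=(x'',t)$, and let $\mathcal H$ be the complex space $L^2((1+|\zeta|)^{-d-3}d\zeta)$. Take any $\psi(\zeta)$ with $\hat\psi\in C_c^\infty$, and set
$$V_k(x_1)=x_1^{-n_k}\big(e^{\alpha''\cdot x''}Z_k(x_1,\cdot)\big)*\psi .$$
Convolution with a Schwartz function is bounded on $\mathcal H$. Thus $V_k\in L^2((0,L);\mathcal H)$ for every $L$.

The operator $e^{\alpha''\cdot x''}(\partial_t-\Delta_{x''})e^{-\alpha''\cdot x''}$ has constant coefficients. On functions with Fourier support in $\operatorname{supp}\hat\psi$ it agrees with convolution by a Schwartz function, hence with a bounded operator $T$ on $\mathcal H$. With $\mathcal E=x_1\partial_{x_1}$, (5.1) becomes
$$(\mathcal E+n_k)(\mathcal E+n_k-1)V_k+V_{k+1}-c_kV_1=x_1^2TV_k. \tag{5.2}$$
Interpolation on dyadic intervals shows that $\mathcal EV_k\in L^2((0,L);\mathcal H)$ as well. So $\mathbf V=(V_k,\mathcal EV_k)_{k\le J}$ is square integrable near $0$, and it solves
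$$\mathcal E\mathbf V=A_0\mathbf V+x_1^2A_1T\mathbf V$$
with constant matrices $A_0,A_1$.

An eigenvalue $\mu$ of $A_0$ gives a nonzero solution $Z_k=a_kx_1^{\mu+n_k}$ of (5.1). Here $a_1\ne0$, since otherwise all the $a_k$ vanish successively. Normalize $a_1=1$. If $\operatorname{Re}\mu>-1$, the recursion (5.1) gives
$$0=Z_{J+1}=\sum_{k=0}^J(-\partial_{x_1}^2)^{J-k}\big(c_kx_1^{\mu+m-2k}\big)=\frac{(-1)^Jm!}{(\mu+1)^{m-2J}}\,\Pi_m(\mu)\,x_1^{\mu+m-2J}.$$
This contradicts Lemma 5.1. So all eigenvalues have real part at most $-1$.

Choose an inner product on $\mathbb C^{2J}$ with $\operatorname{Re}\langle A_0a,a\rangle\le-\frac34|a|^2$. Then $N=\|\mathbf V\|^2$ satisfies
$$x_1N'\le(-\tfrac32+Cx_1^2)N.$$
If $N$ were positive at some point, then $N\ge c\,x_1^{-3/2}$ near $0$, which is not integrable. So $\mathbf V=0$. Since $\psi$ was arbitrary, $Z_k=0$. ∎

## 6. Crossing a wall

Let $0$ lie on a wall $\Sigma$ of order $m$, with the notation of Section 4. Assume $e\cdot\nu\ne0$, and put
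$$\omega=1+(\tau|\xi|)^{-1/4}.$$

**Proposition 6.1.** *Let $m\ge2$, let $\rho$ be small and $\tau_0$ large. Let $Z_1,\dots,Z_J\in H^{2,1}$ have compact support in $N_\rho$, and put $Z_{J+1}=0$. Define*
$$F_k=(P_0-p)Z_k-Z_{k+1}+\frac{W_k}{g}Z_1,$$
$$X=\sum_{k=1}^J|\xi|^{-n_k}|Z_k|,\qquad Y=\sum_{k=1}^J|\xi|^{2-n_k}|F_k| .$$
*If $|\xi|^{-1/4}X\in L^2$, then, uniformly over admissible pairs,*
$$\|\omega e^{\tau\varphi}X\|\le C\|\omega e^{\tau\varphi}Y\| .$$

**Proof.** *Step 1: away from the wall.* By (4.7),
$$|\xi|^{2-n_k}|P_0Z_k|\le C(X+Y).$$
Take $K\ge\max(K_0,1)$. Let $\chi_K$ be a fixed smooth function of $\tau r/K$, with values in $[0,1]$, equal to $0$ for $\tau|r|\le K$ and to $1$ for $\tau|r|\ge2K$. Apply Lemma 2.1(iii) to $\chi_KZ_k$ with $a=n_k-1$, and sum over $k$:
$$\|\chi_Ke^{\tau\varphi}X\|\le\frac CK\|\chi_Ke^{\tau\varphi}(X+Y)\|+C_K\|e^{\tau\varphi}(X+Y)\|_{L^2(\tau|\xi|\le4K)} .$$
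The last term bounds the commutators. Their gradient terms are controlled by interior $L^2$ estimates on balls of radius $K/(10\tau)$. On these balls $e^{\tau\varphi}$ varies by a factor at most $C_K$, since $\tau\ge\Lambda$.

Fix $K$ large and absorb. Since $\omega\le2$ where $\tau|\xi|\ge1$, we obtain
$$\|\omega e^{\tau\varphi}X\|\le C\|\omega e^{\tau\varphi}Y\|+C\big\|(\tau|\xi|)^{-1/4}e^{\tau\varphi}X\big\|_{L^2(\tau|\xi|\le4K)}. \tag{6.1}$$
The constant does not increase when $\rho$ is decreased.

*Step 2: a local inequality near the wall.* We claim that for every $\eta>0$ there are $L,\rho_1>0$ with the following property. Whenever $|z|<\rho_1$ and $0<s:=|\xi(z)|\le8K/\tau$,
$$\int_{|z'-z|<s/4}e^{2\tau\varphi}X^2\,dz'\le\int_{|z'-z|<Ls}\Big(1+\frac{|z'-z|}{s}\Big)^{-d-3}e^{2\tau\varphi}(\eta X^2+LY^2)\,dz'. \tag{6.2}$$

Suppose this fails with $L=j$ and $\rho_1=j^{-2}$, at points $z_j$ with parameters $s_j,\tau_j$. The admissible pairs, the $Z_k$ and $\Lambda\le\tau_j$ may all depend on $j$. Rescale:
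$$Z_k^j(z)=a_js_j^{-n_k}Z_k(z_j+\delta_{s_j}z).$$
Divide the weight $e^{\tau_j\varphi}$ by its value at $z_j$, and choose $a_j$ so that the rescaled left side of (6.2) equals $1$.

Along a subsequence, the following limits hold locally uniformly.

* By (4.6), $s_j^{-1}\xi(z_j+\delta_{s_j}z)\to\xi_\infty:=\pm1+\nu\cdot x$.
* The rescaled weights tend to $e^{\alpha\cdot x}$, where $\alpha=(\lim\tau_js_j)e$. The time term disappears because $\Lambda\tau_js_j^2\le64K^2$ and $z_j\to0$.
* By (4.7), the rescaled coefficients $s_j^{2k}W_k/g$ tend to $c_k\xi_\infty^{-2k}$ away from $\{\xi_\infty=0\}$. Also $s_j^2p\to0$.

The failure of (6.2) shows that, away from $\{\xi_\infty=0\}$, the $Z_k^j$ are bounded in $L^2_{\rm loc}$ and the rescaled $F_k$ tend to $0$ in $L^2_{\rm loc}$. Interior estimates bound the $Z_k^j$ in $H^{2,1}_{\rm loc}$ there. So a subsequence converges strongly in $L^2_{\rm loc}$.

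Consider the component of $\{\xi_\infty\ne0\}$ containing the origin. On this half-space the limit solves (5.1), with $|\xi_\infty|$ in place of $x_1$. The limit is nonzero on $\{|z|<1/4\}$, by the normalization. By Fatou's lemma, its weighted integral in Proposition 5.2 is at most $1/\eta$. After a rigid motion this contradicts that proposition, and (6.2) follows.

*Step 3: summation.* Take $\rho$ much smaller than $\rho_1$. Multiply (6.2) by $s^{-d-2}(\tau s)^{-1/2}$ and integrate over the permitted $z$. By Fubini's theorem, the left side dominates a constant times the square of the last norm in (6.1).

For the right side, fix $z'$ and put $s'=|\xi(z')|$. The coordinates $(\xi,\zeta)$ have constant Jacobian, and $s+|z-z'|\ge c(s+s'+|\zeta-\zeta'|)$. The $\zeta$-space has parabolic dimension $d+1$. Hence
$$\int s^{-d-5/2}\Big(1+\frac{|z'-z|}{s}\Big)^{-d-3}dz\le C\int_0^\infty\frac{s^{1/2}\,ds}{(s+s')^2}\le C(s')^{-1/2}.$$
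It follows that
$$\big\|(\tau|\xi|)^{-1/4}e^{\tau\varphi}X\big\|^2_{L^2(\tau|\xi|\le4K)}\le C\eta\|\omega e^{\tau\varphi}X\|^2+CL\|\omega e^{\tau\varphi}Y\|^2,$$
with $C$ independent of $\eta$. Insert this in (6.1) and choose $\eta$ small. The term containing $X$ is finite by hypothesis, so it can be absorbed. ∎

**Proposition 6.2.** *A wall point that is accessible in a direction $e$ with $e\cdot\nu\ne0$ belongs to $G$.*

**Proof.** Use the localization of Section 3, choosing $\rho$ first and $\Lambda$ afterwards. We prove (3.2).

*Cutoff errors.* Let $\mathcal K\subset G$ be compact. Interpolate in $y$ between Lemma 3.1 and the uniform bounds on all $y$-derivatives. This shows that each $\partial_y^ju$ and $\nabla\partial_y^ju$ is small in $L^2(\mathcal K)$, uniformly for $|y|\le\ell/2$. By (3.1), the weighted norms of $[P_0,\chi]U_k$ and $[P,\chi\chi_1]\partial_y^ju$ are therefore $\mathrm{Err}$.

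For $1\le k\le J$ we also have
$$\big\|\omega|\xi|^{2-n_k}e^{\tau\varphi}[P_0,\chi]U_k\big\|\le\mathrm{Err}. \tag{6.3}$$
Indeed, (4.8) gives $\omega|\xi|^{2-n_k}(|U_k|+|\nabla U_k|)\le C|\xi|^{5/8}$. This handles the region $\varphi\le-2\sigma$. On the compact set in (3.1), split at $|\xi|=s$. The norm of the same expression is then at most $Cs^{5/8}+Cs^{-m}\varepsilon^\theta$, which is small after optimizing $s$.

*Reduction to $U_{J+1}$.* Put $h=e^{\tau\varphi}\chi U_{J+1}$. We claim that
$$\|e^{\tau\varphi}\chi f\|\le C\big\|\omega|\xi|^{2J-m}h\big\|+\mathrm{Err}. \tag{6.4}$$
For $m=1$ this follows from $f=-U_1/g$ and (4.7).

For $m\ge2$, apply Proposition 6.1 to $Z_k=\chi U_k$, $1\le k\le J$. Its hypothesis holds because (4.8) gives $|\xi|^{-1/4}X\le C|\xi|^{-3/8}\in L^2(N_\rho)$. By (4.1) and (4.7), $|\chi f|\le CX$ and
$$F_k=[P_0,\chi]U_k\quad(k<J),\qquad F_J=[P_0,\chi]U_J+\chi U_{J+1}.$$
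So (6.4) follows from (6.3).

*Hardy's inequality.* On each line in the $x_1$-direction, the bound $\sup h^2\le2\|h\|\|\partial_1h\|$ gives
$$\|\omega h\|\le C(\|h\|+\tau^{-1}\|\partial_1h\|).$$
The same inequality holds for $\partial_1h$. If $m$ is odd, then $h=0$ on $\Sigma$ by (4.8), and the weighted Hardy inequality gives $\|\omega h/\xi\|\le C\|\omega\partial_1h\|$. For either parity, therefore,
$$\big\|\omega|\xi|^{2J-m}h\big\|\le C\big(\|h\|+\|\nabla h\|+\tau^{-1}\|\nabla^2h\|\big).$$
Apply Lemma 2.1(i) for $P_0$, and (4.1) with $k=J+1$. Since $W_{J+1}$ is bounded, (6.4) becomes
$$\|e^{\tau\varphi}\chi f\|\le C\tau^{-1/2}\big(\|e^{\tau\varphi}\chi f\|+\|e^{\tau\varphi}\chi U_{J+2}\|\big)+\mathrm{Err}. \tag{6.5}$$

*Closing the estimate.* We have $(P-p)\partial_y^{2J+4}u=f\,\partial_y^{2J+4}w$, and the last factor is locally bounded. Apply Lemma 2.1(i) for $P$ to $\chi\chi_1\partial_y^{2J+4}u$, and take the trace on $y=0$. This gives
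$$\|e^{\tau\varphi}\chi U_{J+2}\|\le C\|e^{\tau\varphi}\chi f\|+\mathrm{Err}.$$
Together with (6.5), this proves (3.2). ∎

**Corollary 6.3.** *For every $t$, a connected subset of $\mathcal R_t$ that meets $G_t$ is contained in $G_t$.*

**Proof.** It suffices to exclude a point $x_*\in\mathcal R_t\cap\partial G_t$. By Corollary 3.3, such a point lies on a wall. Near $x_*$, each side of the wall at time $t$ is connected and free of zeros of $g$. So one side lies in $G_t$, again by Corollary 3.3.

With a suitable sign of $\nu$, we thus have $x_*+s\nu\in G_t$ for small $s>0$. Let $x_0$ be a point of $D\setminus G_t$ nearest to $x_*+s\nu$. Their distance is at most $s$. The point $(x_0,t)$ is accessible in the direction $e$ of $x_*+s\nu-x_0$, and it lies on the wall by Corollary 3.3.

By (4.5), $\nu\cdot(x_0-x_*)=o(s)$, so $e\to\nu$ as $s\to0$. Since the normal is continuous, Proposition 6.2 applies for small $s$. It gives $x_0\in G_t$, a contradiction. ∎

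## 7. Proof of Theorem 1

In setting (a), Lemma 3.2 shows that $G_t\ne\emptyset$ whenever $g(\cdot,t)\not\equiv0$ on $\Gamma$. In setting (b), $D_*\subset G_t$ for all $t$.

**Part 3.** Here $\mathcal R=B$, so Corollary 6.3 gives $G=B$. The function $g$ is locally Lipschitz and $\nabla g$ is continuous. By the implicit function theorem, a zero with $\nabla g\ne0$ therefore lies on a wall of order $1$.

**Part 2.** We must show that $G$ is dense. Suppose $E=B\setminus\overline G$ is nonempty. We will find a wall separating $G$ from $E$, contrary to Corollary 6.3.

Choose an open interval $T_0$ on which $E_t\ne\emptyset$, $G_t\ne\emptyset$ and $g(\cdot,t)\not\equiv0$. The set $G\cup E$ is open and dense. By Baire's theorem, $G_t\cup E_t$ is dense in $D$ for all $t$ in a dense subset $T^*$ of $T_0$.

Let $S$ be the closure in $D\times T_0$ of
$$\{(x,t)\in D\times T_0:\ x\in\overline{G_t}\cap\overline{E_t}\}.$$
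It is disjoint from $G\cup E$, and it has two further properties.

* **(S1)** For $t\in T^*$, every connected subset of $D$ that meets both $G_t$ and $E_t$ meets $S_t$. This is because $\overline{G_t}$ and $\overline{E_t}$ cover $D$. In particular, $S\ne\emptyset$.
* **(S2)** Every neighbourhood of a point of $S$ contains cylinders $O_1\times T\subset G$ and $O_2\times T\subset E$. Here $O_1,O_2$ are balls of equal radius and $T\subset T_0$ is an open interval.

A point of the open set $\mathcal R$ has a box neighbourhood in $\mathcal R$, and the slices of this box are connected. So (S2) and Corollary 6.3 imply
$$S\cap\mathcal R=\emptyset. \tag{7.1}$$
By Lemma 4.2, it follows that $1\le\operatorname{ord}<\infty$ on $S$. Choose $z_0\in S$ of minimal order $m$. Since $\{\operatorname{ord}\ge m+1\}$ is closed, $\operatorname{ord}=m$ on $S$ near $z_0$.

Take $O_1,O_2,T$ from (S2) in any small convex neighbourhood of $z_0$. By (S1) and the closedness of $S$, every segment from $O_1$ to $O_2$ meets $S_t$ for every $t\in T$. Project this part of $S$ along the line joining the centres of the balls. The image in $\mathbb R^{d-1}\times\mathbb R$ has nonempty interior. So this part of $S$ has dimension at least $d+1$, and Lemma 4.4 applies at $z_0$.

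Use coordinates centred at $z_0$ with $x_1=\nu\cdot x$, and consider a small box
$$\mathcal Q=\{|x_1|<\rho,\ |x''|<\rho,\ |t|<\rho^2\}.$$
By (4.5) and Lipschitz extension, $S\cap\mathcal Q$ is contained in the graph of a Lipschitz function $\gamma(x'',t)$ with $|\gamma|<\rho/2$.

Choose $O_1,O_2,T$ from (S2) inside $\mathcal Q$, and let $t\in T\cap T^*$. If some point of the graph in $\mathcal Q_t$ were missing from $S_t$, then $\mathcal Q_t\setminus S_t$ would be connected. It contains $O_1$ and $O_2$, which contradicts (S1).

Since $S$ is closed, it therefore contains the whole graph over $\{|x''|<\rho\}\times T$. This graph is a wall of order $m$, contradicting (7.1). Hence $G$ is dense.

**Part 1.** Take a sequence of admissible pairs with $\varepsilon_j\to0$, and put $f_j=p_j-q_j$. The functions $U_1^{(j)}=-gf_j$ are locally equicontinuous in $B$, and they tend to $0$ in $L^2_{\rm loc}(G)$. Since $G$ is dense, they tend to $0$ at every point of $B$.

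By Lemma 4.2, $f_j\to0$ almost everywhere. Since $|f_j|\le2M$, we get $f_j\to0$ in $L^2(B)$. This proves the uniform convergence, and a constant sequence gives uniqueness. ∎

## References

[AV1] G. Alessandrini, S. Vessella, *Local behaviour of solutions to parabolic equations*, Comm. Partial Differential Equations 13 (1988), 1041–1058.

[AV2] G. Alessandrini, S. Vessella, *Remark on the strong unique continuation property for parabolic operators*, Proc. Amer. Math. Soc. 132 (2004), 499–501.

[BK] A. L. Bukhgeim, M. V. Klibanov, *Global uniqueness of a class of multidimensional inverse problems*, Soviet Math. Dokl. 24 (1981), 244–247.

[CJKZ] S. Cen, B. Jin, Y. Kian, Z. Zhou, *Reconstruction and well-posedness of an inverse coefficient problem for a diffusion equation*, arXiv:2611.06112.

[EF] L. Escauriaza, F. J. Fernández, *Unique continuation for parabolic operators*, Ark. Mat. 41 (2003), 35–60.

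[GK] P. Gaitan, Y. Kian, *A stability result for a time-dependent potential in a cylindrical domain*, Inverse Problems 29 (2013), 065006.

[HL] Q. Han, F.-H. Lin, *Nodal sets of solutions of parabolic equations II*, Comm. Pure Appl. Math. 47 (1994), 1219–1238.

[IKY] O. Yu. Imanuvilov, Y. Kian, M. Yamamoto, *Inverse parabolic problems of determining functions with one spatial-component independence by Carleman estimate*, arXiv:2009.09710. Statements and numbering refer to this version.

[IY1] O. Yu. Imanuvilov, M. Yamamoto, *Inverse parabolic problem with initial data by a single measurement*, arXiv:2305.04901.

[IY2] O. Yu. Imanuvilov, M. Yamamoto, *Inverse coefficient problem for one-dimensional evolution equation with vanishing initial condition*, arXiv:2409.20321.

[KY] Y. Kian, M. Yamamoto, *Reconstruction and stable recovery of source terms and coefficients appearing in diffusion equations*, arXiv:1902.09118.

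[S] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997), 391–407.

[Y] M. Yamamoto, *Carleman estimates for parabolic equations and applications*, Inverse Problems 25 (2009), 123013.
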